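# A short proof of soundness for the logic of Adelfa

Claude

*Autonomous unpublished manuscript*

**Abstract.** Southern's thesis introduces a logic for reasoning about LF specifications, the basis of the Adelfa proof assistant. Its main theorem is the soundness of a sequent calculus with case analysis, induction and LF meta-theorems. We prove this theorem for the whole calculus from three short lemmas. The only outside result used is the normal form theorem for the simply typed λ-calculus. We also show that one rule depends on how derivation height is counted, and treat both ways of counting.

## 1. Introduction

**Known results.** Southern [1] defined the logic and proved its calculus sound. The development, in Chapters 2–4, has more than sixty numbered theorems and lemmas. The article by Nadathur and Southern [2] builds on the same theory of simultaneous hereditary substitution. The papers [3, 4] outline the calculus, and Johnson and Nadathur [5] later added a rule that is not considered here. I know of no other soundness proof. All comparisons below are with the thesis.

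**What is new.** The theorem is Southern's; the contribution is a simpler proof. We show that a closed counterexample to the conclusion of a rule yields a closed counterexample to a premise. Three observations make this short.

1. **Every term of the logic is simply typed**, even when it is not typable in LF. We can therefore work modulo βη with ordinary substitution. This removes the theory of hereditary substitution (Theorems 2.1–2.5 and Lemmas 2.1, 2.2, 4.4–4.6 of [1]) and most of the proof of inversion (Theorem 2.12).
2. **One raising lemma suffices** if it handles permitted and forbidden names together. Lemma 3 has a two-line proof. It supplies every raised variable, both for quantifiers and for each step of case analysis, the hardest rule (compare Theorem 4.4 and Lemmas 4.8–4.11).
3. **The height of a derivation depends only on its term.** No height-preserving transformations are needed, and annotated and unannotated rules are checked together. Induction is justified by choosing a failure of least height, in place of Lemmas 4.12–4.14 and the induction in Theorem 4.25.

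Section 5 compares our conventions with those of the thesis and gives a small correction concerning heights.

**Credit for ingredients.** Treating LF typing as a predicate on simply typed terms goes back to Felty and Miller [7]. The induction on arities in Lemma 1(b) is that of [8, 9]. Raising is due to Miller [10], equivariance is standard in nominal logic [11], and the annotations come from Abella [12]. For soundness arguments by descent on counterexamples, see Wirth [13].

## 2. The logic and the theorem

### Terms and types

Fix a well-formed LF signature Σ. *Arities* are simple types over one base type $o$. There are infinitely many variables and infinitely many *names* (nominal constants) of each arity. *Terms* are simply typed λ-terms over variables, names and the constants of Σ, taken modulo βη.

*Types* are either atomic, $a\,\vec M$, written $P$ or $Q$, or of the form $\Pi x{:}A.B$. Their arities are $P^-=o$ and $(\Pi x{:}A.B)^-=A^-\to B^-$. All expressions and substitutions respect arities. In particular, a symbol declared at type $A$ has arity $A^-$, and a family $a:\Pi\vec x{:}\vec A.\mathrm{Type}$ takes arguments of arities $A_j^-$.

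We use the following textbook result [6, Chapter 2].

> Every simply typed term is βη-equal to a long normal form, unique up to renaming of bound variables. A long normal form is a term $\lambda\vec x.\,h\,\vec M$ whose body has arity $o$, whose head $h$ is a single symbol, and whose arguments are long normal forms.

A name *occurs* in an expression if it occurs in its normal form. An expression or substitution *avoids* a set of names if none of them occurs in it. *Closed* means without free variables; names are allowed.

Substitutions are written on the right. Names can be abstracted and substituted for, just like variables. We use the usual laws freely:

$$(E\varphi)\psi=E(\varphi\psi),\qquad E[\vec t/\vec x]\,\psi=E\psi\,[\vec t\psi/\vec x],$$

the second when ψ neither replaces nor mentions $\vec x$.

Long normal forms are exactly the arity-typed canonical terms of [1], and hereditary substitution computes our substitution. Indeed, when $x\varphi=\lambda\vec y.R$ it replaces $x\vec M$ by $R[M_1\varphi/y_1]\cdots[M_k\varphi/y_k]$, and otherwise it descends into the term. It terminates with a long normal form, by induction on the largest arity substituted and then on the term. It performs only β-steps, so uniqueness identifies the result.

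### LF

Let $G$ be a list of declarations $n:A$ of names. On closed expressions, LF derivability is defined inductively by four clauses.

- **(lam)** $G\vdash\lambda x.M\Leftarrow\Pi x{:}A.B$ iff $G,n{:}A\vdash M[n/x]\Leftarrow B[n/x]$.
- **(pi)** $G\vdash\Pi x{:}A.B\ \mathsf{type}$ iff $G\vdash A\ \mathsf{type}$ and $G,n{:}A\vdash B[n/x]\ \mathsf{type}$.
- **(app)** $G\vdash h\vec M\Leftarrow P$ iff, for some declaration $h:\Pi\vec x{:}\vec A.Q$ in Σ or $G$, we have $P=Q[\vec M/\vec x]$ and $G\vdash M_j\Leftarrow A_j[\vec M/\vec x]$ for all $j$.
- **(fam)** $G\vdash a\vec M\ \mathsf{type}$ iff $G\vdash M_j\Leftarrow A_j[\vec M/\vec x]$ for all $j$, where $a:\Pi\vec x{:}\vec A.\mathrm{Type}$ is in Σ.

Here $n$ is a name not occurring on the left side. Its choice is immaterial, because the clauses are invariant under permutations of names. The thesis passes arguments one at a time; composing the successive substitutions gives (app) and (fam).

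Call $G$ *legal* if its declared names are distinct and each declared type is a type in the part of $G$ before it.

Every derivation of $G\vdash M\Leftarrow A$ has height $|M|$, where

$$|\lambda x.M|=|M|+1,\qquad |h\,M_1\cdots M_k|=\max(0,|M_1|+1,\dots,|M_k|+1).$$

### Formulas

A *block schema* $\{\vec x\}\Delta$ consists of parameters $\vec x$ and a list $\Delta=(y_1{:}A_1,\dots,y_k{:}A_k)$. Each $A_j$ has no names and has its free variables among $\vec x,y_1,\dots,y_{j-1}$. Its *blocks* are the lists $\Delta[\vec n/\vec y][\vec t/\vec x]$, for names $\vec n$ and terms $\vec t$. A *context schema* $\mathcal C$ is a finite set of block schemas, whose blocks are called $\mathcal C$-blocks.

A *context expression* is a list of declarations of names, possibly preceded by a context variable Γ. An *atom* is $\{G\vdash M:A\}$, with $M$ of arity $A^-$, optionally annotated by $@^i$ or $*^i$. Formulas are built from atoms using $\top,\bot,\wedge,\vee,\supset$, the term quantifiers $\forall,\exists$, and the universal context quantifier $\Pi\Gamma{:}\mathcal C$.

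Truth of closed formulas is relative to an assignment Υ of natural numbers to the indices $i$. The atom $\{G\vdash M:A\}$ is true if $G$ is legal, $G\vdash A\ \mathsf{type}$, and $G\vdash M\Leftarrow A$. The annotation $@^i$ also requires $|M|\le\Upsilon(i)$, and $*^i$ requires $|M|<\Upsilon(i)$. Connectives are classical. Term quantifiers range over closed terms of the given arity, and $\Pi\Gamma{:}\mathcal C$ ranges over concatenations of closed $\mathcal C$-blocks.

### Sequents

A sequent $W;\Omega\longrightarrow F$ has assumptions Ω, a goal $F$, and a *prefix* $W=(N;\Psi;\Xi)$. Here $N$ is a finite set of names and Ψ is a finite set of eigenvariables. The set Ξ declares context variables in the form

$$\Gamma{\uparrow}N_\Gamma:\mathcal C[b_1;\dots;b_\ell].$$

We call $N_\Gamma$ the *exclusion set* of Γ. The sequent is *well formed* if:

- its formulas use only the names and free variables of $W$;
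- each $N_\Gamma\subseteq N$;
- each $b_p$ is a $\mathcal C$-block whose names and parameter values use only $N\setminus N_\Gamma$, Ψ and Σ.

The *explicit declarations* of a context expression $G$ are those written in $G$, together with those of $b_1,\dots,b_\ell$ if $G$ starts with Γ.

An *instance* of $W$ is a triple $\rho=(\theta,\sigma,\Upsilon)$ such that:

- θ maps Ψ to closed terms avoiding $N$;
- each $\Gamma\sigma$ avoids $N_\Gamma$ and is the concatenation of a list of closed $\mathcal C$-blocks having $b_1\theta,\dots,b_\ell\theta$ as a subsequence.

Write $E\rho$ for $E\theta\sigma$. The instance *satisfies* $F$ if $F\rho$ is true under Υ. It is a *counterexample* if it satisfies every assumption but not the goal. A sequent is *valid* if it has no counterexample.

**Theorem.** *Consider any instance of a rule of the calculus whose conclusion is well formed. Its premises are well formed, and if they are valid then so is the conclusion. Hence every derivable well-formed sequent is valid. In particular, a closed formula derivable without assumptions over $(N;\emptyset;\emptyset)$ is true.*

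This comprises the soundness theorems 4.13, 4.15, 4.17, 4.19, 4.21, 4.23, 4.25, 4.27 and 4.29 of [1], with their companions on well-formedness. Each rule is stated in Section 4, where it is verified.

## 3. Three lemmas

Given a declaration $h:\Pi\vec x{:}\vec A.Q$, the *argument atoms* of $\{G\vdash h\vec M:P\}$ are the atoms

$$\{G\vdash M_j:A_j[\vec M/\vec x]\}.$$

The *body at $n$* of $\{G\vdash\lambda x.M:\Pi x{:}A.B\}$ is

$$\{G,n{:}A\vdash M[n/x]:B[n/x]\}.$$

Below, $J$ is either $M\Leftarrow B$, with *subject* $M$, or $B\ \mathsf{type}$, with subject $B$.

**Lemma 1 (LF).** *For closed expressions and unannotated atoms:*

**(a)** *If $G\vdash J$, then the names of the subject are declared in $G$, and $G'\vdash J$ for every $G'$ containing $G$'s declarations of those names. In particular, a legal context mentions no name before declaring it.*

**(b)** *Suppose $G\vdash t\Leftarrow A$, and $n$ occurs in neither $G$ nor $A$ and is not declared in $H$. Then $G,n{:}A,H\vdash J$ implies $G,H[t/n]\vdash J[t/n]$.*

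**(c)** *The atom $\{G\vdash h\vec M:P\}$ is true iff $G$ is legal and, for some $h:\Pi\vec x{:}\vec A.Q$ in Σ or $G$, we have $P=Q[\vec M/\vec x]$ and all argument atoms are true. An abstraction atom in which $n$ does not occur is true iff its body at $n$ is true.*

*Proof.* (a) Induct on the derivation, choosing each new name fresh for $G'$ too. The context is consulted exactly to look up heads.

(b) Induct on the arity of $A$, then on the derivation of $J$. Note first that (b) at the arity of a type $B$, applied after inverting (lam) or (pi), gives the following whenever $G\vdash v\Leftarrow B$:

$$\begin{aligned}
G\vdash u\Leftarrow\Pi x{:}B.C\ &\Longrightarrow\ G\vdash u\,v\Leftarrow C[v/x],\\
G\vdash\Pi x{:}B.C\ \mathsf{type}\ &\Longrightarrow\ G\vdash C[v/x]\ \mathsf{type}.
\end{aligned}\tag{1}$$

Write $E'$ for $E[t/n]$. Every clause except (app) with head $n$ is preserved by this substitution, since Σ and $G$ do not mention $n$. In these cases the inner induction hypothesis suffices.

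In the remaining case, $A=\Pi\vec x{:}\vec A.Q$ and $J$ is $n\vec M\Leftarrow Q[\vec M/\vec x]$. The inner hypothesis gives $G,H'\vdash M_j'\Leftarrow A_j[\vec M'/\vec x]$, and (a) gives $G,H'\vdash t\Leftarrow A$. Each $A_j$ has smaller arity than $A$, so we may apply (1) once for each argument. This yields $G,H'\vdash t\vec M'\Leftarrow Q[\vec M'/\vec x]$, as required.

(c) If $G$ is legal, the declared type of $h$ is a type in $G$, by (a). When the right side of (app) holds, removing its Π's one at a time with (pi) and (1) shows that each $A_j[\vec M/\vec x]$ and $Q[\vec M/\vec x]$ is a type. The first claim is therefore just (app). The second follows from (lam), (pi) and the definition of legality. ∎

**Lemma 2 (Renaming).** *Truth is invariant under arity-preserving permutations of names. A permutation fixing $N$ pointwise maps counterexamples of a well-formed sequent over $(N;\Psi;\Xi)$ to counterexamples. In particular, a counterexample can be made to avoid any finite set of names disjoint from $N$.*

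*Proof.* A permutation preserves LF derivability and heights, and maps the range of each quantifier onto itself. So the first claim follows by induction on formulas. A permutation fixing $N$ pointwise fixes the sequent, which gives the second. For the third, swap the unwanted names with fresh ones. ∎

To *raise* variables $\vec x$ over a finite list of names $K$ is to apply the substitution $r:x\mapsto x'K$, where each $x'$ is a new variable of suitable arity.

**Lemma 3 (Raising).** *Let $K$ and $D$ be disjoint finite sets of names. Let $r$ raise $\vec x$ over $K$, and let τ give closed values to $\vec x$. There are closed values $\tau'$ for the raised variables, avoiding $K\cup D$, such that*

$$E\,r\,\tau'=E\tau$$

*for every $E$ with free variables among $\vec x$ for which both $E$ and $E\tau$ avoid $D$.*

*Proof.* Let δ replace each name of $D$ by a name of the same arity outside $K\cup D$, and put $x'\tau'=\lambda K.\,x\tau\delta$. This avoids $K\cup D$, and

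$$Er\tau'=E[\vec x\tau\delta/\vec x]=E\delta\,[\vec x\tau\delta/\vec x]=E\tau\delta=E\tau.\qquad∎$$

The lemma does not require τ itself to avoid $D$. This matters in case analysis, where a block parameter or a factor of a unifier can contain forbidden names that disappear on normalization.

## 4. Proof of the theorem

Let $S$ be the conclusion of a rule, with prefix $W=(N;\Psi;\Xi)$ unless stated otherwise. Let $\rho=(\theta,\sigma,\Upsilon)$ be a counterexample to $S$. We find a counterexample to a premise, or a contradiction if there are no premises. Parts of a sequent that a rule does not mention are unchanged. Well-formedness is checked in §4.6.

### 4.1 Logical and structural rules

**Weakening, contraction, cut and the propositional rules** are those of the intuitionistic sequent calculus. The prefix is fixed and the cut formula must be well formed. By the truth tables, ρ itself is a counterexample to a premise.

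**∀-L and ∃-R** instantiate the quantifier with a term $t$ over $N$ and Ψ. **Π-L** instantiates it with a concatenation $G$ of $\mathcal C$-blocks over $N$ and Ψ, possibly preceded by a context variable of schema $\mathcal C$. Since $t\rho$ or $G\rho$ lies in the range of the quantifier, ρ is again a counterexample.

**∀-R and ∃-L** instantiate the quantifier with $x'N$, for a new eigenvariable $x'$. **Π-R** uses a new context variable $\Gamma{\uparrow}\emptyset:\mathcal C[\,]$. Under ρ, some closed term or context makes the quantified goal fail, or witnesses the existential assumption. Give Γ that context, or use Lemma 3 with $K=N$ and $D=\emptyset$ to make $x'N$ evaluate to that term.

**id** has no premises. It requires an assumption $F'$ and a permutation π. Every name moved by π must lie in $N$, and also in $N_\Gamma$ for each Γ free in $F'$. The goal is obtained from $\pi F'$ by possibly weakening annotations at positive atoms and strengthening them at negative atoms. From strongest to weakest, the order is $*^i$, $@^i$, none.

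The permutation fixes the values of all free variables of $F'$, so $(\pi F')\rho=\pi(F'\rho)$. This is true by Lemma 2. The goal is then true by monotonicity, a contradiction.

**ctx-wk and ctx-str.** An *extension* $W'$ of $W$ adds new names, eigenvariables and well-formed context variable declarations. It may also add some of the new names to old exclusion sets. The rule ctx-str infers $W;\Omega\longrightarrow F$ from $W';\Omega\longrightarrow F$. The rule ctx-wk is the converse inference, provided its premise is well formed.

For ctx-wk, restrict ρ. For ctx-str, use Lemma 2 to make ρ avoid the new names. Give each new eigenvariable a fresh name as its value. Then give each new context variable the concatenation of its instantiated blocks $b_1\theta,\dots,b_\ell\theta$. The result is an instance of $W'$, and no formula has changed its value.

### 4.2 Induction

The goal is

$$F=\mathcal Q_1.(F_1\supset\cdots\supset\mathcal Q_k.(F_k\supset F')\cdots),$$

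where each $\mathcal Q_j$ is a string of ∀ and Π quantifiers and $F_k$ is an unannotated atom. Choose an index $i$ not occurring in $S$. Let $F^{*}$ and $F^{@}$ result from annotating $F_k$ by $*^i$ and $@^i$. The premise is $W;\Omega,F^{*}\longrightarrow F^{@}$.

Call a choice of values for the variables of $\mathcal Q_1,\dots,\mathcal Q_k$ a *failure* if, under ρ, it makes $F_1,\dots,F_k$ true and $F'$ false. Its height is the height of the resulting term of $F_k$. A failure exists because ρ falsifies $F$.

Reset $\Upsilon(i)$ to the least height of a failure. As $i$ is new, this affects neither Ω nor the set of failures. Now $F^{@}$ is false, because there is a failure of that height. And $F^{*}$ is true, because there is no lower one. This is a counterexample to the premise.

### 4.3 Unfolding an atom

**atm-app-R.** The goal is $\{G\vdash h\vec M:Q[\vec M/\vec x]\}$, where $h:\Pi\vec x{:}\vec A.Q$ is in Σ or is explicit in $G$. Some assumption must be an atom with context $G$. The premises have the argument atoms as goals. In the annotated rule, the goal carries $@^i$ and the argument atoms carry $*^i$.

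The assumption makes $G\rho$ legal. If ρ satisfied every argument atom, it would satisfy the goal by Lemma 1(c). This includes the annotation: if every $|M_j\rho|<\Upsilon(i)$, then $|(h\vec M)\rho|\le\Upsilon(i)$. So ρ is a counterexample to a premise.

**atm-abs-L and atm-abs-R.** For $n\notin N$, let $W+_Gn$ be the extension that adds $n$ to $N$, and also to $N_\Gamma$ if $G$ starts with Γ. These rules replace an assumption or goal $\{G\vdash\lambda x.M:\Pi x{:}A.B\}$ by its body at $n$, and replace $W$ by $W+_Gn$. In the annotated rules, $@^i$ or $*^i$ becomes $*^i$ on the left, and $@^i$ becomes $*^i$ on the right.

By Lemma 2, we may assume that ρ avoids $n$. It is then an instance of $W+_Gn$, and $n$ does not occur in the instantiated atom. By Lemma 1(c), the atom and its body are equivalent apart from annotations. The height of the body is exactly one less. So ρ is a counterexample to the premise.

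### 4.4 The LF meta-theorems

These four rules have the following goals.

| Rule | Goal |
|---|---|
| LF-str | $\{G,n{:}B\vdash M:A\}\supset\{G\vdash M:A\}$ |
| LF-perm | $\{G,n{:}B,n'{:}B',H\vdash M:A\}\supset\{G,n'{:}B',n{:}B,H\vdash M:A\}$ |
| LF-wk | $\{G\vdash M:A\}\supset\{G,n{:}B\vdash M:A\}$ |
| LF-inst | $\{G,n{:}B,H\vdash M:A\}\supset\{G\vdash t:B\}\supset\{G,H[t/n]\vdash M[t/n]:A[t/n]\}$ |

In the first three, both atoms may carry the same annotation. In LF-str and LF-wk, $n$ must not occur in $M$, $A$ or the explicit declarations of $G$. In LF-perm, $n$ must not occur in $B'$. LF-wk also requires $n\in N_\Gamma$ if $G$ starts with Γ.

Only LF-wk has premises. They form the set $\mathrm{Dec}(W,G,B)$, defined by

$$\begin{aligned}
\mathrm{Dec}(W,G,a\vec M)&=\bigl\{\,W;\Omega\longrightarrow\{G\vdash M_j:A_j[\vec M/\vec x]\}\,\bigr\}_j
\quad\text{for }a:\Pi\vec x{:}\vec A.\mathrm{Type},\\
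\mathrm{Dec}(W,G,\Pi x{:}B_1.B_2)&=\mathrm{Dec}(W,G,B_1)\ \cup\ \mathrm{Dec}\bigl(W+_Gm,\,(G,m{:}B_1),\,B_2[m/x]\bigr),
\end{aligned}$$

where $m$ is a name not in $W$.

Since $n\in N$, the substitution θ avoids $n$. The non-occurrence conditions therefore survive instantiation, and $E[t/n]\theta=E\theta[t\theta/n]$. So the goals of LF-str and LF-perm are true by Lemma 1(a), and that of LF-inst is true by Lemma 1(b). In each case, apply the lemma to the declared types of the context, to $A$, and to $M$. Annotations are respected because $M$ does not change.

For LF-wk, use Lemma 2 to make ρ avoid all the names $m$ introduced by Dec. Then ρ is an instance of every premise. If it satisfied all their goals, (fam) and (pi) would give $G\rho\vdash B\rho\ \mathsf{type}$. The side conditions ensure that $n$ is not declared in $G\rho$. Thus $(G,n{:}B)\rho$ would be legal, and Lemma 1(a) would make the goal of $S$ true. Hence ρ is a counterexample to a premise.

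### 4.5 Case analysis

**Substitution into a sequent.** Suppose φ maps Ψ to terms over finite sets $X$ of variables and $K$ of names, with $K\cap N=\emptyset$. Let $r$ raise $X$ over $K$, with new variables $X'$. For $S=(N;\Psi;\Xi);\Omega\longrightarrow F$, put

$$S[\varphi]_K\;=\;(N\cup K;\,X';\,\Xi\varphi r);\ \Omega\varphi r\longrightarrow F\varphi r.$$

We need one special case of Lemma 3.

> **(T)** If $\theta=\varphi\tau$ on Ψ for some closed τ on $X$, then $S[\varphi]_K$ has a counterexample $(\theta',\sigma,\Upsilon)$ with $\varphi r\theta'=\theta$ on Ψ.

Indeed, for $x\in\Psi$, both $x\varphi$ and $x\varphi\tau=x\theta$ avoid $N$. Lemma 3 with $D=N$ therefore gives such a $\theta'$ avoiding $N\cup K$. Every formula and block keeps its value, and the exclusion sets are unchanged.

**The rule atm-app-L.** The principal assumption is $\{G\vdash R:P\}$, possibly annotated. The premises are generated in two stages.

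*Stage 1: choose a head.* This stage produces pairs $(S_1,\,h{:}A)$. First, it produces $(S,\,h{:}A)$ for each declaration $h{:}A$ in Σ or explicit in $G$.

Second, suppose $G$ starts with $\Gamma{\uparrow}N_\Gamma:\mathcal C[b_1;\dots;b_\ell]$. Let $N_o$ consist of the names in $N\setminus N_\Gamma$ that are not explicitly declared in $G$. Choose, in all possible ways:

- a block schema $\{\vec x\}\Delta$ of $\mathcal C$, declaring $\vec y$;
- a position $0\le p\le\ell$;
- distinct names $\vec n$ for $\vec y$, each of which either lies in $N_o$ or is the first name of its arity, in a fixed enumeration, outside $N$ and the earlier members of the list.

Put

$$K=\{\vec n\}\setminus N,\qquad L=N_o\cup K\cup\{\text{names declared in }b_1,\dots,b_p\}.$$

Let $s$ raise $\vec x$ over $L$. Form $S_1$ from $S[\mathrm{id}]_K$ by adding the raised parameters as eigenvariables and inserting $\Delta[\vec n/\vec y]s$ after the first $p$ blocks of Γ. Pair $S_1$ with each declaration of this new block.

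*Stage 2: unify.* Take a pair $(S_1,\ h:\Pi\vec x{:}\vec A.Q)$. Let $S_1$ have names $N_1$, eigenvariables $\Psi_1$ and principal atom $\{G_1\vdash R_1:P_1\}$. Put $t_j=z_jN_1$, for new variables $z_j$. A *solution* is a substitution avoiding $N_1$ that solves

$$R_1=h\,\vec t,\qquad P_1=Q[\vec t/\vec x].\tag{2}$$

Choose a *covering set* of solutions: every solution must agree on $\Psi_1\cup\{\vec z\}$ with $\varphi\tau$, for some member φ and some substitution τ.

For each member φ, form $S_1[\varphi]_{K_\varphi}$, where $K_\varphi$ is the set of names in φ. Its principal atom has head $h$. Replace this atom by its argument atoms, annotated $*^i$ if it was annotated $@^i$ or $*^i$. The resulting sequents are the premises.

**Soundness of Stage 1.** The principal atom is true under ρ. Hence $G\rho$ is legal and $R\theta=h\vec M$, with $h$ declared in Σ or $G\rho$. We find a pair whose sequent has a counterexample in which the principal term has the chosen head. If $h$ is in Σ or explicit in $G$, then $S$ and ρ will do.

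Otherwise $h$ is declared in one of the additional blocks of $\Gamma\sigma$. Write that block as $b=\Delta[\vec n/\vec y]\tau$, with τ closed, and let $p$ be the number of the blocks $b_1\theta,\dots,b_\ell\theta$ before it. By legality, the names $\vec n$ are distinct and are not explicitly declared in $G$. They also lie outside $N_\Gamma$. So each lies in $N_o$ or outside $N$. By Lemma 2, we may rename the latter so that $\vec n$ is one of the permitted lists.

Apply (T) with $\varphi=\mathrm{id}$ to obtain a counterexample to $S[\mathrm{id}]_K$ with the same σ. It remains to give values to the raised parameters.

Let $D=N\setminus L$. Each name in $D$ either lies in $N_\Gamma$ or is declared after $b$ in the legal context $G\rho$. Thus $b$ avoids $D$. So does $\Delta[\vec n/\vec y]$, whose only names are $\vec n\subseteq L$. Lemma 3 gives values for the raised parameters, avoiding $L\cup D=N\cup K$, under which the inserted block evaluates to $b$. The same σ is therefore admissible for $S_1$. We have a counterexample to $S_1$, in which $h$ is now explicitly declared.

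**Soundness of Stage 2.** Call this counterexample ρ again, and let $h:\Pi\vec x{:}\vec A.Q$ be the chosen declaration. By legality, its instance is the only declaration of $h$ in Σ or $G_1\rho$. Since $R_1\theta=h\vec M$, Lemma 1(c) gives $P_1\theta=Q\theta[\vec M/\vec x]$ and the truth of the atoms

$$\{G_1\rho\vdash M_j:A_j\theta[\vec M/\vec x]\}.\tag{3}$$

By Lemma 3 with $K=N_1$ and $D=\emptyset$, extend θ to $\vec z$ so that $t_j\theta=M_j$. Then θ is a solution of (2). Hence $\theta=\varphi\tau$ on $\Psi_1$, for some φ in the covering set. As θ is closed, we may take τ closed by giving arbitrary closed values to any remaining variables.

Now (T) gives a counterexample to $S_1[\varphi]_{K_\varphi}$ under which the argument atoms evaluate to the true atoms (3). Their annotations, if any, hold because $|M_j|<|h\vec M|$. This is a counterexample to a premise.

### 4.6 Well-formedness

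Premise formulas are built, by arity-respecting substitutions, from parts of the conclusion, of Σ, and of expressions that the rule requires to be well formed. Each rule records in the prefix the names and variables it introduces, and normalization introduces none. So the formulas are well formed.

It remains to check the context variable declarations. For ctx-wk this is a side condition. The other rules change a prefix in only three ways.

- An extension keeps each $N_\Gamma$ inside $N$ and does not shrink $N\setminus N_\Gamma$.
- In $S[\varphi]_K$, the only names entering a block lie in $K$, which is disjoint from $N\supseteq N_\Gamma$.
- A block inserted by case analysis uses only names in $L\subseteq(N\cup K)\setminus N_\Gamma$.

So all premises are well formed. The remaining assertions of the theorem follow by induction on derivations. ∎

## 5. Comparison with the statement in the thesis

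### Conventions

As the arity discipline of [1] requires, substituted terms such as $n$ and $x'N$ are read in η-long form. We include $N_\Gamma\subseteq N$ in well-formedness, as the thesis does in proving its Theorem 4.5. The names added by an extension are new, as in its Lemma 4.1.

Our instances are those described in [3, §3.1]. The formal definition in the thesis also restricts block parameters to names occurring in σ. This makes no difference if Σ has a closed, name-free term of arity $o$, since names that disappear from a block can then be replaced. In general the restriction can only remove instances, so derivable sequents are valid in that sense too.

Two of our rules are slightly more liberal than the printed ones. The rule id allows equal annotations, and Π-L omits a restriction on the exclusion set of the leading context variable.

### Heights

We measured height using (app), the derived rule that the thesis proposes after its Theorem 2.12. One can instead count the primitive rules, which pass one argument at a time, treating their substitution premises as side conditions. This gives

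$$\|\lambda x.M\|=\|M\|+1,\qquad
\|hM_1\cdots M_k\|=1+\max\bigl(\{k\}\cup\{\|M_j\|+k-j+1:1\le j\le k\}\bigr).$$

Outside annotated atm-app-R, our proof used only four facts about height:

- it depends only on the term;
- it is invariant under renaming;
- an abstraction adds one;
- arguments are lower than their application.

All four hold for $\|\cdot\|$. So the same proof shows that every other rule preserves validity for this measure too.

Annotated atm-app-R does not. Take $\Sigma=(a:\mathrm{Type},\ c:a,\ f:a\to a)$ and

$$\Omega=\bigl\{\ \{\cdot\vdash c:a\},\ \ \{\cdot\vdash c:a\}^{*^1}\ \bigr\}.$$

The rule infers $\Omega\longrightarrow\{\cdot\vdash f\,c:a\}^{@^1}$ from the valid sequent $\Omega\longrightarrow\{\cdot\vdash c:a\}^{*^1}$. But $\|c\|=1$ and $\|f\,c\|=3$, so $\Upsilon(1)=2$ refutes the conclusion.

That case of Theorem 4.27 of [1] therefore needs a measure such as $|\cdot|$. The calculus itself needs no change. Validity of an unannotated sequent does not depend on the measure, so every derivable unannotated sequent is valid in the original sense, even if its derivation uses this rule.
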